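\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Giso}{G_{\mathrm{iso}}}

\begin{document}
\title[$L^p$ representations of locally compact groupoids]{Representations of locally compact groupoids on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L10, 22A22; Secondary 47A12}
\keywords{Groupoid, Haar system, disintegration, $L^p$-operator algebra, numerical range}

\begin{abstract}
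Let $G$ be a second countable locally compact groupoid with a Haar system, not necessarily \'etale or Hausdorff, and let $p\in[1,\infty)$. We prove that every nondegenerate $I$-norm contractive representation of $C_c(G)$ on a separable $L^p$-space is the integrated form of an essentially unique representation of $G$ on a bundle of $L^p$-spaces, and we determine which representations of $G$ occur. They are all isometric if and only if the isotropy group at every fixed point of $G$ is unimodular. For arbitrary $G$, the isometric ones correspond exactly to the representations of $C_c(G)$ that are contractive on $2\times2$ matrices. This removes the \'etale hypothesis from the $L^p$ disintegration theorem of Gardella and Lupini. It follows that nondegenerate contractive representations of the full groupoid $L^p$-operator algebra are always $p$-completely contractive. The results apply to twisted groupoids, to actions of locally compact groups, and to foliations.
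\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Locally compact groupoids provide a common language for groups, group actions and foliations. A Haar system $(\lambda^x)_{x\in G^0}$ on such a groupoid $G$ makes $C_c(G)$ into a convolution algebra. Integration along the range fibers and along the source fibers gives two norms $\|\cdot\|_r$ and $\|\cdot\|_s$ on this algebra, and their maximum is the $I$-norm.

The basic result on Hilbert space representations of $C_c(G)$ is Renault's disintegration theorem \cite{Ren80,Ren87}. It says that the nondegenerate $I$-norm contractive *-representations are the integrated forms of the unitary representations of $G$ on measurable Hilbert bundles. It holds for every second countable groupoid with a Haar system; see \cite{MW} for a detailed treatment of the non-Hausdorff case, and \cite{BHM,Nes} for versions under weaker countability assumptions.

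Gardella and Lupini \cite{GL} proved an analog for $L^p$-spaces, $1<p<\infty$, when $G$ is \emph{\'etale}. They deduced that contractive representations of the full groupoid $L^p$-operator algebra $F^p(G)$ are $p$-completely contractive. Bardadyn, Kwa\'sniewski and McKee \cite{BKM} developed a disintegration theory in terms of inverse semigroups which allows twists, real scalars, all $p\in[1,\infty]$, and groupoids that are not second countable. It underlies the recent equivalence theorem of Chung, Delf\'in and Wang \cite{CDW}. All of these works concern \'etale groupoids, and their disintegration arguments begin by attaching a partial isometry to each open bisection. A general groupoid may have no nonempty open bisections. Renault's argument does not need them, but it depends on the inner product and the involution.

In this paper we prove the $L^p$ disintegration theorem for all second countable locally compact groupoids with a Haar system and all $p\in[1,\infty)$. Every nondegenerate $I$-norm contractive representation $\pi$ of $C_c(G)$ on a separable $L^p$-space is the integrated form of a representation $\gamma\mapsto T_\gamma$ of $G$ by invertible operators on an $L^p$-bundle (Theorem~\ref{thm:main}). The operators $T_\gamma$ are isometries, except possibly over the \emph{fixed points} of $G$, that is, the objects whose orbit is a singleton. We describe exactly what can happen there, and obtain a bijection between equivalence classes of representations (Theorem~\ref{thm:corr}). In particular, the correspondence of \cite{GL} between contractive representations of $C_c(G)$ and isometric representations of $G$ holds \emph{if and only if the isotropy group at each fixed point is unimodular}. For $p=2$, this condition is also necessary and sufficient for contractive representations to preserve the involution automatically.

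There is a second form of the result, with no condition on $G$. A nondegenerate representation $\pi$ comes from an isometric representation of $G$ if and only if it satisfies the \emph{Schur bound}
\begin{equation}\label{eq:schur}
\|\pi(f)\|\le\|f\|_s^{1/p}\,\|f\|_r^{1/p'}\qquad(f\in C_c(G)).
\end{equation}
This happens if and only if $\pi$ is $I$-norm contractive on $2\times2$ matrices, and then $\pi$ is contractive on matrices of all sizes. (For \'etale groupoids, \eqref{eq:schur} is established in \cite{BKM}.) Automatic $p$-complete contractivity for $F^p(G)$ follows.

Our substitute for bisections and adjoints is an estimate of numerical ranges. Contractivity persists when a function on $G^0$ is added to $\pi(f)$. This turns the $I$-norm bound, which is a supremum over $G^0$, into an integral inequality. We apply that inequality to a function concentrated near a pair of arrows $\gamma,\gamma^{-1}$ with $r(\gamma)\ne s(\gamma)$. The outcome is an inequality in a real parameter $t$ which is an equality at $t=1$. Its behavior on the two sides of $t=1$ yields both the quasi-invariance of the underlying measure and the fact that $T_\gamma$ is isometric.

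Several ingredients are borrowed. Building the fibers from functions on the range fibers of $G$, so that $G$ acts by translation, is Renault's idea \cite{Ren87}. The approximate identity is modeled on that of \cite{MRW,MW}, and the amplified groupoids $G_n$ are used as in \cite{GL}. The passage from contractions to numerical ranges goes back to Lumer and Phillips \cite{Lum,LP}.

\subsection{Notation}

Scalars are complex. We fix $p\in[1,\infty)$ and write $p'$ for the conjugate exponent. When $p=1$, factors with exponent $1/p'=0$ are equal to $1$. Except in Proposition~\ref{prop:general}, an \emph{$L^p$-space} is a space $L^p(\theta)$, where $\theta$ is a Borel probability measure on a standard Borel space. Up to isometric isomorphism, these are all the nonzero separable $L^p$-spaces. The bilinear pairing between $L^p(\theta)$ and $L^{p'}(\theta)$ is denoted by $\langle\cdot,\cdot\rangle$. For $\xi\in L^p(\theta)$ we set $\xi^*=\overline{\xi}\,|\xi|^{p-2}$, with value $0$ where $\xi$ vanishes. For $\xi\neq 0$ we then have
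\[
\langle\xi,\xi^*\rangle=\|\xi\|^p\quad\text{and}\quad\|\xi^*\|_{p'}=\|\xi\|^{p-1}.
\]
We write $\chi_A$ for the characteristic function of $A$, and $m(f)$ for $\int f\,dm$.

\section{Representations of groupoids on \texorpdfstring{$L^p$}{Lp}-bundles}

\subsection{Background on groupoids}

We refer to \cite{Pat,MW} for the basic facts in this subsection. Throughout, $G$ is a second countable topological groupoid in which every point has a compact Hausdorff neighborhood. The space of objects $G^0$ and the fibers $xG=r^{-1}(x)$ and $Gx=s^{-1}(x)$ are locally compact Hausdorff. We write $xGx=xG\cap Gx$, and $G|_U=r^{-1}(U)\cap s^{-1}(U)$ for $U\subseteq G^0$.

A \emph{patch} is an open Hausdorff subset of $G$. The space $C_c(G)$ is the span of the spaces $C_c(W)$, for $W$ a patch, with functions extended by zero. Its elements are Borel, and they restrict to compactly supported continuous functions on each fiber. A set is \emph{precompact} if it is contained in a compact set. Products of precompact sets are precompact. A Borel measure on $G$ is \emph{Radon} if it is finite on precompact Borel sets.

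Fix a countable basis $\mathcal W$ of patches. For $W\in\mathcal W$, fix a countable set $\mathcal D_W\subseteq C_c(W)$ that is dense in the inductive limit topology, and let $\mathcal D$ be the $\mathbb Q(i)$-span of all the $\mathcal D_W$. For every Radon measure $m$ on $G$, the set $\mathcal D_W$ is dense in $L^1(W,m)$, and $\mathcal D$ is dense in $L^1(m)$.

We also fix a \emph{Haar system} $(\lambda^x)_{x\in G^0}$. Thus $\lambda^x$ is a Radon measure with support $xG$, left multiplication by $\gamma$ carries $\lambda^{s(\gamma)}$ to $\lambda^{r(\gamma)}$, and $x\mapsto\lambda^x(f)$ is continuous for $f\in C_c(G)$. Let $\lambda_x$ be the image of $\lambda^x$ under inversion. For $f,g\in C_c(G)$, set $\check f(\gamma)=f(\gamma^{-1})$ and
\[
(f*g)(\gamma)=\int f(\beta)g(\beta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\beta),\qquad
\|f\|_r=\sup_x\lambda^x(|f|),\qquad \|f\|_s=\sup_x\lambda_x(|f|).
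\]
Then $C_c(G)$ is a normed algebra under $\|f\|_I=\max\{\|f\|_r,\|f\|_s\}$, and $\mathcal D$ is dense in it. For $a\in C_b(G^0)$ we write $af=(a\circ r)f$ and $fa=f\,(a\circ s)$.

A \emph{representation} of $C_c(G)$ on a Banach space $E$ is a homomorphism $\pi\colon C_c(G)\to B(E)$. It is \emph{contractive} if $\|\pi(f)\|\le\|f\|_I$ for all $f$, and \emph{nondegenerate} if $\pi(C_c(G))E$ has dense span. Two representations are \emph{equivalent} if a surjective linear isometry intertwines them.

The set $\Giso=\{\gamma\colon r(\gamma)=s(\gamma)\}$ is closed in $G$. We denote the set of fixed points by
\[
\Fix=\{x\in G^0\colon xG=xGx\}=\{x\in G^0\colon\lambda^x(G\setminus\Giso)=0\}.
\]
It is Borel and invariant. For $x\in\Fix$, the fiber $xG$ is a locally compact group with left Haar measure $\lambda^x$. We have $\lambda_x=\Delta_x^{-1}\lambda^x$, where $\Delta_x$ is the modular function of this group.

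A Borel probability measure $\mu$ on $G^0$ induces the Radon measures $\nu=\int\lambda^x\,d\mu(x)$ and $\nu^{-1}=\int\lambda_x\,d\mu(x)$ on $G$. It is \emph{quasi-invariant} if $\nu\sim\nu^{-1}$. In that case, by results of Hahn and Ramsay \cite{Hah,Ram82}, the derivative $D=d\nu/d\nu^{-1}$ can be chosen to be a Borel homomorphism $G|_U\to(0,\infty)$, for some conull Borel set $U\subseteq G^0$. For almost every $x\in\Fix$ we have $\lambda_x=D^{-1}\lambda^x$. The homomorphisms $D$ and $\Delta_x$ then agree almost everywhere on $xG$, and hence everywhere. We always choose $U$ so that $D=\Delta_x$ on $xG$ for all $x\in U\cap\Fix$.

The next observation is due to Ramsay \cite{Ram71}.

\begin{lemma}\label{lem:conull}
A $\nu$-conull Borel subgroupoid $G'$ of $G$ contains $G|_U$ for some $\mu$-conull Borel set $U$.
\end{lemma}

\begin{proof}
Let $U=\{x\colon\lambda^x(G\setminus G')=0\}$. If $\gamma\in G|_U$, then $\beta$ and $\gamma\beta$ both lie in $G'$ for $\lambda^{s(\gamma)}$-almost every $\beta$. Hence $\gamma=(\gamma\beta)\beta^{-1}\in G'$.
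\end{proof}

\subsection{Bundles of \texorpdfstring{$L^p$}{Lp}-spaces}

Let $(Z,\theta)$ be a standard probability space, let $q\colon Z\to G^0$ be Borel, and set $\mu=q_*\theta$. Disintegrate $\theta=\int\theta_x\,d\mu(x)$ into probability measures. Following \cite{GL}, we call the family $\mathcal Z_x=L^p(\theta_x)$ an \emph{$L^p$-bundle} over $(G^0,\mu)$. A function $\xi\in L^p(\theta)$ determines vectors $\xi_x\in\mathcal Z_x$ for almost every $x$, with
\[
\|\xi\|^p=\int\|\xi_x\|^p\,d\mu(x)\quad\text{and}\quad(\xi^*)_x=(\xi_x)^*.
\]
A bounded Borel function $a$ on $G^0$ acts on $L^p(\theta)$ as multiplication by $a\circ q$. We denote this operator by $a$ as well.

Fix a countable algebra $\mathcal A$ generating the Borel sets of $Z$, and let $\mathcal S$ be the $\mathbb Q(i)$-span of $\{\chi_A\colon A\in\mathcal A\}$. This countable set is dense in $L^p(\theta)$ and in each $\mathcal Z_x$. Viewed inside $L^{p'}(\theta_x)$, it is norming for $\mathcal Z_x$. A family of vectors $v_\gamma\in\mathcal Z_{r(\gamma)}$ is \emph{Borel} if $\gamma\mapsto\langle v_\gamma,\sigma\rangle$ is Borel for all $\sigma\in\mathcal S$. Equivalently, it is a pointwise norm limit of Borel maps with values in $\mathcal S$. A family of bounded operators between fibers is \emph{Borel} if it sends each $\sigma\in\mathcal S$ to a Borel family.

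\subsection{Integrated forms}

\begin{definition}\label{def:rep}
A \emph{representation} $(\mu,T)$ of $G$ on an $L^p$-bundle $\mathcal Z$ over $(G^0,\mu)$ consists of the measure $\mu$, required to be quasi-invariant, and a Borel family of bounded invertible operators $T_\gamma\colon\mathcal Z_{s(\gamma)}\to\mathcal Z_{r(\gamma)}$ with $T_{\gamma\beta}=T_\gamma T_\beta$. The family is defined on $G|_U$ for some conull Borel set $U$, which we are free to shrink. The representation is \emph{isometric} if every $T_\gamma$ is an isometry. It is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $T_\gamma$ is an isometry whenever $r(\gamma)\notin\Fix$.
\item[(A2)] For $x\in U\cap\Fix$, $\gamma\in xG$ and $f\in C_c(xG)$, we have
\[
\|T_\gamma\|\le\max\{\Delta_x(\gamma)^{1/p},\Delta_x(\gamma)^{-1/p'}\},\qquad
\Big\|\int f\,\Delta_x^{-1/p}\,T\,d\lambda^x\Big\|\le\max\{\lambda_x(|f|),\lambda^x(|f|)\}.
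\]
\end{enumerate}
Representations $(\mu,T)$ and $(\widetilde\mu,\widetilde T)$ are \emph{equivalent} if $\mu\sim\widetilde\mu$ and, over some conull Borel set, there is a Borel family of surjective isometries $v_x\colon\mathcal Z_x\to\widetilde{\mathcal Z}_x$ such that $v_{r(\gamma)}T_\gamma=\widetilde T_\gamma v_{s(\gamma)}$.
\end{definition}

Operator-valued integrals are taken in the strong sense. Condition (A2) expresses that the fiber at $x$ carries an $I$-norm contractive representation of the group $xG$. Isometric representations are admissible, by H\"older's inequality. They are the $L^p$-representations of \cite{GL}.

\begin{proposition}\label{prop:int}
If $(\mu,T)$ is admissible, then
\begin{equation}\label{eq:int}
(\pi_T(f)\xi)_x=\int f(\gamma)D(\gamma)^{-1/p}\,T_\gamma\xi_{s(\gamma)}\,d\lambda^x(\gamma)
\end{equation}
defines a nondegenerate contractive representation $\pi_T$ of $C_c(G)$ on $L^p(\theta)$, called the \emph{integrated form} of $(\mu,T)$. If $(\mu,T)$ is isometric, then $\pi_T$ satisfies \eqref{eq:schur}.
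\end{proposition}

\begin{proof}
Suppose first that $T$ is isometric. By H\"older's inequality,
\begin{align*}
\int\Big(\int|f(\gamma)|D(\gamma)^{-1/p}\|\xi_{s(\gamma)}\|\,d\lambda^x(\gamma)\Big)^pd\mu(x)
&\le\|f\|_r^{p/p'}\int|f(\gamma)|\,\|\xi_{s(\gamma)}\|^p\,d\nu^{-1}(\gamma)\\
&\le\|f\|_r^{p/p'}\|f\|_s\|\xi\|^p.
\end{align*}
This gives \eqref{eq:schur}. In general, $L^p(\theta)$ is the $\ell^p$-sum of its parts over $\Fix$ and over $G^0\setminus\Fix$, and \eqref{eq:int} preserves both. The estimate above applies to the second part. For $x\in\Fix$, condition (A2) gives $\|(\pi_T(f)\xi)_x\|\le\|f\|_I\|\xi_x\|$, and bounds the integral of the norm of the integrand by $2\|f\|_I\|\xi_x\|$. So $\pi_T$ is contractive. These absolute bounds allow us to use Fubini's theorem, and $\pi_T(f*g)=\pi_T(f)\pi_T(g)$ follows from invariance of the Haar system and multiplicativity of $D^{-1/p}T$.

Suppose that $\eta\in L^{p'}(\theta)$ annihilates the range of $\pi_T$. For $\sigma\in\mathcal S$, the locally $\nu$-integrable function $D(\gamma)^{-1/p}\langle T_\gamma\sigma,\eta_{r(\gamma)}\rangle$ integrates to zero against $C_c(G)$, so it vanishes almost everywhere. Since $T_\gamma\mathcal S$ is dense in $\mathcal Z_{r(\gamma)}$, we get $\eta=0$.
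\end{proof}

\begin{proposition}\label{prop:equiv}
Two admissible representations are equivalent if and only if their integrated forms are equivalent.
\end{proposition}

\begin{proof}
If $\mu\sim\widetilde\mu$, write $\rho=d\widetilde\mu/d\mu$, so that $\widetilde D=(\rho\circ r)D/(\rho\circ s)$ almost everywhere. An equivalence $(v_x)$ gives a surjective isometry $u$ by
\begin{equation}\label{eq:u}
(u\xi)_x=\rho(x)^{-1/p}v_x\xi_x,
\end{equation}
and \eqref{eq:int} shows that $u$ intertwines $\pi_T$ and $\pi_{\widetilde T}$.

Conversely, let $u$ be a surjective isometry intertwining the integrated forms. As $\pi_T(af)=a\pi_T(f)$ and $\pi_T$ is nondegenerate, $u$ intertwines the actions of $C_0(G^0)$. Thus $\|a\xi\|=\|au\xi\|$ for $a\in C_0(G^0)$, so the measures $\|\xi_x\|^p\,d\mu(x)$ and $\|(u\xi)_x\|^p\,d\widetilde\mu(x)$ coincide. Taking $\xi=1$ and $\xi=u^{-1}1$ gives $\mu\sim\widetilde\mu$. Letting $\xi$ run through the countable set $\mathcal S+u^{-1}\widetilde{\mathcal S}$, we see that \eqref{eq:u} defines a Borel family of surjective isometries $v_x$ over a conull set. For $\sigma\in\mathcal S$ and $f\in C_c(G)$, the identity $u\pi_T(f)\sigma=\pi_{\widetilde T}(f)u\sigma$ reads
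\[
\int f(\gamma)D(\gamma)^{-1/p}\big(v_{r(\gamma)}T_\gamma-\widetilde T_\gamma v_{s(\gamma)}\big)\sigma\,d\lambda^x(\gamma)=0\quad\text{for almost every }x.
\]
Hence $v_{r(\gamma)}T_\gamma=\widetilde T_\gamma v_{s(\gamma)}$ for $\nu$-almost every $\gamma$. The arrows satisfying this identity form a Borel subgroupoid, and Lemma~\ref{lem:conull} applies.
\end{proof}

\subsection{Amplifications}\label{sub:amp}

Let $G_n$ be the product of $G$ with the pair groupoid on $n$ points. Its Haar system is the product of $(\lambda^x)$ with counting measure. The identification $M_n(C_c(G))=C_c(G_n)$ defines the norms $\|\cdot\|_r$, $\|\cdot\|_s$ and $\|\cdot\|_I$ on matrices. A representation $\pi$ of $C_c(G)$ on $E$ has an amplification $\pi^{(n)}([f_{ij}])=[\pi(f_{ij})]$, acting on the $\ell^p$-sum of $n$ copies of $E$. We call $\pi$ \emph{completely contractive} if every $\pi^{(n)}$ is contractive.

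If $T$ is isometric, then $\pi_T^{(n)}$ is equivalent to the integrated form of the isometric representation $(i,\gamma,j)\mapsto T_\gamma$ of $G_n$. So $\pi_T$ is completely contractive. Observe also that $G_n$ has no fixed points when $n\ge2$.

\section{Multipliers and numerical ranges}\label{sec:num}

\subsection{An approximate identity}

It will be important that the approximate identity has $I$-norm at most one, so we give its construction.

\begin{lemma}\label{lem:ai}
The normed algebra $C_c(G)$ has a two-sided approximate identity $(e_\alpha)$ with $e_\alpha=\check e_\alpha\ge0$ and $\|e_\alpha\|_I\le1$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_n$ be given, with $f_i\in C_c(W_i)$ supported in a compact subset $K_i$ of a patch $W_i$. It suffices to find $e=\check e\ge0$ with $\|e\|_I\le1$ and all $\|e*f_i-f_i\|_I$ small, because inversion then takes care of the other side. Let $C=\bigcup_ir(K_i)$, fix a precompact open set $L\supseteq C$ in $G$, and let $\delta>0$.

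Consider the composable pairs $(\beta,\gamma)\in G\times K_i$ such that $\beta\gamma\notin W_i$ or $|f_i(\beta\gamma)-f_i(\gamma)|\ge\delta$. They form a closed subset of $G\times K_i$. Since $K_i$ is compact, its projection to $G$ is closed, and this projection misses $G^0$. Let $N=N^{-1}$ be an open neighborhood of $G^0$ missing all $n$ projections. Then
\[
|f_i(\beta\gamma)-f_i(\gamma)|<\delta\quad\text{for all composable }\beta\in N,\ \gamma\in G.
\]
Indeed, this is clear if $\gamma\in K_i$. If $\beta\gamma\in K_i$, use the pair $(\beta^{-1},\beta\gamma)$. In the remaining case both values are zero.

Choose a finite sum $g$ of nonnegative functions, each in $C_c(W)$ for some patch $W\subseteq N\cap L$, such that $\lambda^x(g)>0$ on $C$. After multiplying $g$ on the left by a function in $C_b(G^0)$, we can assume that $\lambda^x(g)\le1$ on $G^0$, with equality on $C$. For $t>0$, set $k(\beta)=g(\beta)/(\lambda_{s(\beta)}(g)+t)$ and $e=g*\check k$. Then
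\[
e(\gamma)=\int\frac{g(\beta)\,g(\gamma^{-1}\beta)}{\lambda_{s(\beta)}(g)+t}\,d\lambda^{r(\gamma)}(\beta),\qquad
\lambda^x(e)=\int g(\beta)\,\frac{\lambda_{s(\beta)}(g)}{\lambda_{s(\beta)}(g)+t}\,d\lambda^x(\beta).
\]
Thus $e=\check e$, $\|e\|_I\le1$, and $e$ vanishes outside $NN\cap LL^{-1}$. Since $g(\beta)>0$ implies $\lambda_{s(\beta)}(g)>0$, the integral $\lambda^x(e)$ increases to $\lambda^x(g)$ as $t\downarrow0$. By Dini's theorem we may choose $t$ with $\lambda^x(e)\ge1-\delta$ on $C$. Then $|e*f_i-f_i|\le2\delta+\delta\|f_i\|_\infty$. Moreover, $e*f_i-f_i$ vanishes outside the precompact set $LL^{-1}K_i$, which does not depend on $\delta$. The result follows.
\end{proof}

\subsection{Fibration}

For the rest of this section, $\pi$ is a nondegenerate contractive representation of $C_c(G)$ on $L^p(\theta)$. For $a\in C_b(G^0)$, the operators $\pi(ae_\alpha)$ have norm at most $\|a\|_\infty$, and $\pi(ae_\alpha)\pi(f)\to\pi(af)$. They therefore converge strongly to an operator $\varphi(a)$. The map $\varphi$ is a contractive unital homomorphism, it is nondegenerate on $C_0(G^0)$, and
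\[
\varphi(a)\pi(f)=\pi(af),\qquad\pi(f)\varphi(a)=\pi(fa).
\]

When $p\ne2$, every nondegenerate contractive representation of an algebra $C_0(X)$ on $L^p(\theta)$ acts by multiplication operators; see \cite[Section~2]{BKM} and the earlier \cite[Theorem~4.5]{PV}. Since $G^0$ is second countable, there is then a Borel map $q\colon Z\to G^0$ such that $\varphi(a)$ is multiplication by $a\circ q$. When $p=2$, the map $\varphi$ is a *-homomorphism. Decomposing its restriction to $C_0(G^0)$ into cyclic representations puts it in the same form, after a unitary equivalence. From now on we use the $L^p$-bundle $\mathcal Z$ and the measure $\mu=q_*\theta$ determined by $q$, and we write $a$ for $\varphi(a)$. We do not yet know that $\mu$ is quasi-invariant.

\subsection{Numerical ranges}

We use the following theorem of Lumer \cite{Lum}: the norm of an operator on a complex semi-inner product space is at most four times its numerical radius. On $L^p(\theta)$, it says that $\|R\|\le4$ whenever $|\langle R\xi,\xi^*\rangle|\le\|\xi\|^p$ for all $\xi$.

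\begin{lemma}\label{lem:num}
Let $f\in C_c(G)$ and $\xi\in L^p(\theta)$.
\begin{enumerate}
\item If $c\in C_b(G^0)$ satisfies $c(x)\ge\max\{\lambda^x(|f|),\lambda_x(|f|)\}$ for all $x$, then
\[
|\langle\pi(f)\xi,\xi^*\rangle|\le\int c(x)\|\xi_x\|^p\,d\mu(x).
\]
\item If $\eta\in L^{p'}(\theta)$, and $\|\xi_x\|_p\le1$ and $\|\eta_x\|_{p'}\le1$ almost everywhere, then
\[
|\langle\pi(f)\xi,\eta\rangle|\le4\int|f|\,d(\nu+\nu^{-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $M=\sup c$ and $a=M-c\ge0$, and set $g_\alpha=ae_\alpha+f*e_\alpha$. By Fubini's theorem and invariance,
\begin{align*}
\lambda^x(|g_\alpha|)&\le a(x)\lambda^x(e_\alpha)+\int|f(\beta)|\,\lambda^{s(\beta)}(e_\alpha)\,d\lambda^x(\beta)\le M,\\
\lambda_x(|g_\alpha|)&\le\int\big(a(r(\beta))+\lambda_{r(\beta)}(|f|)\big)e_\alpha(\beta)\,d\lambda_x(\beta)\le M.
\end{align*}
Since $\pi(g_\alpha)\to a+\pi(f)$ strongly, we get $\|a+\pi(f)\|\le M$. Hence
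\[
\int(M-c(x))\|\xi_x\|^p\,d\mu(x)+\operatorname{Re}\langle\pi(f)\xi,\xi^*\rangle\le M\|\xi\|^p.
\]
Multiplying $f$ by a scalar of modulus one gives the assertion.

(2). Suppose first that $f\in C_c(W)$ for a patch $W$. For $\varepsilon>0$, the function $c(x)=\lambda^x(|f|)+\lambda_x(|f|)+\varepsilon$ is continuous. Set $R=c^{-1/p'}\pi(f)\,c^{-1/p}$. For every $\zeta\in L^p(\theta)$ we have $(c^{-1/p}\zeta)^*=c^{-1/p'}\zeta^*$, so (1) gives $|\langle R\zeta,\zeta^*\rangle|\le\|\zeta\|^p$. Therefore $\|R\|\le4$, and
\[
|\langle\pi(f)\xi,\eta\rangle|\le4\,\|c^{1/p}\xi\|_p\,\|c^{1/p'}\eta\|_{p'}\le4\int c\,d\mu .
\]
Letting $\varepsilon\to0$ proves (2) on $C_c(W)$. So on each patch, the functional $f\mapsto\langle\pi(f)\xi,\eta\rangle$ has a density with respect to $\nu+\nu^{-1}$ of modulus at most $4$. These densities agree almost everywhere on overlaps. They define one density on $G$, which represents the functional on all of $C_c(G)$.
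\end{proof}

\section{Disintegration of representations}

\subsection{The disintegration theorem}

\begin{theorem}\label{thm:main}
Let $G$ be a second countable locally compact groupoid with a Haar system, and let $p\in[1,\infty)$. Every nondegenerate contractive representation $\pi$ of $C_c(G)$ on an $L^p$-space is equivalent to the integrated form of an admissible representation $(\mu,T)$ of $G$. If $\pi$ satisfies the Schur bound \eqref{eq:schur}, then $(\mu,T)$ is isometric.
\end{theorem}

The proof occupies the next four subsections. We keep the bundle $\mathcal Z$ and the measure $\mu$ constructed in Section~\ref{sec:num}.

\subsection{Localization}

Let $(\xi_k)_{k\in\mathbb N}$ list the functions $\chi_A$ for $A\in\mathcal A$. Denote by $\mathcal H$, $\mathcal H_0$ and $\mathcal H_x$ the sets of finitely supported sequences $h=(h_k)$ with entries in $C_c(G)$, $\mathcal D$ and $C_c(xG)$, respectively. We write $|h|=\sum_k|h_k|$, and we apply convolution and restriction entry by entry. Define
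\[
P\colon\mathcal H\to L^p(\theta),\qquad Ph=\sum_k\pi(h_k)\xi_k .
\]
Then $\pi(f)Ph=P(f*h)$. The set $\mathcal H_0$ is countable, and $P\mathcal H_0$ is dense by nondegeneracy. Fix a Borel representative of $Ph$ for each $h\in\mathcal H_0$.

An arrow $\gamma$ acts as a linear bijection $\mathcal H_{s(\gamma)}\to\mathcal H_{r(\gamma)}$ by $(\gamma h)(\beta)=h(\gamma^{-1}\beta)$. Elements of $\mathcal H$ are tacitly restricted to the appropriate fiber.

\begin{lemma}\label{lem:local}
There are a conull Borel set $X_0\subseteq G^0$, a Borel family of Radon measures $m^x$ on $xG$, and linear maps $P_x\colon\mathcal H_x\to\mathcal Z_x$, for $x\in X_0$, with the following properties.
\begin{enumerate}
\item $\|P_xh\|\le m^x(|h|)$ for $h\in\mathcal H_x$, and $P_x\mathcal H_0$ is dense in $\mathcal Z_x$.
\item For $h\in\mathcal H$, we have $(Ph)_x=P_xh$ for almost every $x$. For $h\in\mathcal H_0$, this holds for all $x\in X_0$.
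\item For $h\in\mathcal H$, the family $P_{r(\gamma)}(\gamma h)$ is Borel on $r^{-1}(X_0)$. For $x\in X_0$ and $f\in C_c(xG)$,
\[
P_x(f*h)=\int f(\gamma)P_x(\gamma h)\,d\lambda^x(\gamma).
\]
\item For $h\in\mathcal H$ and $\eta\in L^{p'}(\theta)$, the function $u(\gamma)=\langle P_{r(\gamma)}(\gamma h),\eta_{r(\gamma)}\rangle$ is locally $\nu$-integrable, and $\langle\pi(f)Ph,\eta\rangle=\int fu\,d\nu$ for $f\in C_c(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $m_0=4(\nu+\nu^{-1})$. Push a finite measure equivalent to $m_0$ forward by $r$, and discard a $\mu$-null set carrying the singular part of the image. This gives a conull Borel set $X_1$ such that the restriction $m$ of $m_0$ to $r^{-1}(X_1)$ disintegrates as $m=\int m^x\,d\mu(x)$, with $m^x$ carried by $xG$. Almost every $m^x$ is Radon.

Let $h\in\mathcal H$, and let $\eta$ satisfy $\|\eta_x\|_{p'}\le1$ almost everywhere. Apply Lemma~\ref{lem:num}(2) to the functions $bh_k$, for $b\in C_0(G^0)$. It gives the inequality of measures
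\[
|\langle(Ph)_x,\eta_x\rangle|\,d\mu(x)\le r_*(|h|m_0).
\]
Restricting to $X_1$, we get $|\langle(Ph)_x,\eta_x\rangle|\le m^x(|h|)$ almost everywhere. Now let $\eta$ run through the fiberwise normalizations of the elements of $\mathcal S$. We obtain
\begin{equation}\label{eq:point}
\|(Ph)_x\|\le m^x(|h|)\quad\text{for almost every }x.
\end{equation}

For $x$ in a conull Borel set $X_0$, the map $h\mapsto(Ph)_x$ is thus $\mathbb Q(i)$-linear on $\mathcal H_0$ and satisfies \eqref{eq:point} there. It extends by continuity to a linear map $P_x$ on the finitely supported sequences in $L^1(m^x)$, with the same bound. Each $\sigma\in\mathcal S$ is a limit of elements of $P\mathcal H_0$, and a subsequence converges in almost every fiber. After shrinking $X_0$, this proves (1). For (2), apply \eqref{eq:point} to $h-h'$ for all $h'\in\mathcal H_0$.

For $h'\in\mathcal H_0$, the function $\gamma\mapsto m^{r(\gamma)}(|\gamma h-h'|)$ is Borel. Given $\varepsilon>0$, choose for each $\gamma$ the first $h'$, in some enumeration, for which it is less than $\varepsilon$. Then $P_{r(\gamma)}h'$ is a Borel family within $\varepsilon$ of $P_{r(\gamma)}(\gamma h)$. So the latter family is Borel. The formula in (3) holds because $f*h=\int f(\gamma)\,\gamma h\,d\lambda^x(\gamma)$, entrywise, as a Bochner integral in $L^1(m^x)$.

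For $\gamma$ in a given precompact set, $\|P_{r(\gamma)}(\gamma h)\|$ is at most a constant times $m^{r(\gamma)}(L)$, for some precompact Borel set $L$. Since $m(L)<\infty$, this norm is locally $\nu$-integrable. Hence (4) follows from (2) and (3) when $\|\eta_x\|$ is bounded. In general, let $B_n=\{x\colon\|\eta_x\|\le n\}$. Apply the bounded case to $\chi_{B_n}\eta$, and take the supremum over $f\in C_c(W)$ with $|f|\le g$, where $W$ is a patch and $0\le g\in C_c(W)$. This gives
\[
\int_{r^{-1}(B_n)}g\,|u|\,d\nu\le\|g\|_I\,\|Ph\|\,\|\eta\| .
\]
So $u$ is locally integrable, and (4) follows on letting $n\to\infty$.
\end{proof}

We set $P_x=0$ and $m^x=0$ for $x\notin X_0$. Let $\gamma$ be an arrow with range $x$ and source $y$. Density of $\mathcal D$ in $L^1(m^y+\gamma^{-1}m^x)$ has the following consequence, which we will use repeatedly:
\begin{equation}\label{eq:dense}
\begin{gathered}
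\text{for every }h\in\mathcal H_y\text{ there are }h^{(n)}\in\mathcal H_0\text{ such that}\\
P_yh^{(n)}\to P_yh\quad\text{and}\quad P_x(\gamma h^{(n)})\to P_x(\gamma h).
\end{gathered}
\end{equation}

\subsection{Measure}

Let $\kappa\colon G\to[0,\infty)$ be a Borel density, with respect to $\nu$, of the absolutely continuous part of $\nu^{-1}$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:key}
For $\nu$-almost every $\gamma\in G\setminus\Giso$, we have
\[
\|P_{r(\gamma)}(\gamma h)\|^p=\kappa(\gamma)\,\|P_{s(\gamma)}h\|^p\quad\text{for all }h\in\mathcal H_{s(\gamma)}.
\]
\end{lemma}

\begin{proof}
The set $G\setminus\Giso$ is covered by countably many patches $W$ for which there are disjoint open sets $U\supseteq r(W)$ and $V\supseteq s(W)$ in $G^0$. Fix such $W$, $U$ and $V$, and note that $\pi(f)=\chi_U\pi(f)\chi_V$ for $f\in C_c(W)$. Fix also $h,h'\in\mathcal H_0$, and set
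\[
\xi=\chi_VPh+\chi_UPh',\quad\text{so that}\quad\xi^*=\chi_V(Ph)^*+\chi_U(Ph')^*.
\]
Let $f_1,f_2,g\in C_c(W)$ satisfy $|f_1|,|f_2|\le g$. We apply Lemma~\ref{lem:num}(1) to $f=f_1+\check f_2$ and $c(x)=\lambda^x(g)+\lambda_x(g)$. The result is
\begin{multline*}
\big|\langle\pi(f_1)Ph,(Ph')^*\rangle+\langle\pi(\check f_2)Ph',(Ph)^*\rangle\big|\\
\le\int g(\gamma)\|P_{r(\gamma)}h'\|^p\,d\nu(\gamma)+\int g(\gamma)\|P_{s(\gamma)}h\|^p\,d\nu^{-1}(\gamma).
\end{multline*}
By Lemma~\ref{lem:local}(4), the left-hand side equals $|\int f_1u_1\,d\nu+\int f_2u_2\,d\nu^{-1}|$, where
\[
u_1(\gamma)=\langle P_{r(\gamma)}(\gamma h),(P_{r(\gamma)}h')^*\rangle,\qquad
u_2(\gamma)=\langle P_{s(\gamma)}(\gamma^{-1}h'),(P_{s(\gamma)}h)^*\rangle .
\]
Its supremum over $f_1$ and $f_2$ is $\int g|u_1|\,d\nu+\int g|u_2|\,d\nu^{-1}$. Since $g$ is arbitrary, we obtain an inequality between two Radon measures on $W$. Compare their absolutely continuous parts with respect to $\nu$. For $\nu$-almost every $\gamma\in W$, writing $x=r(\gamma)$, $y=s(\gamma)$ and $\kappa=\kappa(\gamma)$, we find that
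\begin{equation}\label{eq:two}
|\langle P_x(\gamma h),(P_xh')^*\rangle|+\kappa\,|\langle P_y(\gamma^{-1}h'),(P_yh)^*\rangle|\le\|P_xh'\|^p+\kappa\,\|P_yh\|^p .
\end{equation}

As $\mathcal H_0$ is countable, almost every $\gamma\in W$ satisfies \eqref{eq:two} for all $h,h'\in\mathcal H_0$ at once. Fix such a $\gamma$, together with $h\in\mathcal H_0$ and $t>0$. Put $v=P_yh$ and $w=P_x(\gamma h)$. Apply \eqref{eq:dense} to the arrow $\gamma^{-1}$ and the element $t\,\gamma h\in\mathcal H_x$. It provides $h'_n\in\mathcal H_0$ such that
\[
w_n:=P_xh'_n\to tw\quad\text{and}\quad P_y(\gamma^{-1}h'_n)\to tv .
\]
Since the norms $\|w_n^*\|$ are bounded,
\[
t\langle w,w_n^*\rangle=\|w_n\|^p+\langle tw-w_n,w_n^*\rangle\longrightarrow t^p\|w\|^p .
\]
(No continuity of $\zeta\mapsto\zeta^*$ is used, so this is valid for $p=1$.) Passing to the limit in \eqref{eq:two} gives $t^{p-1}\|w\|^p+\kappa t\|v\|^p\le t^p\|w\|^p+\kappa\|v\|^p$, that is,
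\[
(t-1)\big(t^{p-1}\|w\|^p-\kappa\|v\|^p\big)\ge0\qquad\text{for all }t>0.
\]
Letting $t\to1$ from either side, we conclude that $\|w\|^p=\kappa\|v\|^p$. By \eqref{eq:dense}, this identity extends from $\mathcal H_0$ to $\mathcal H_y$.
\end{proof}

\begin{lemma}\label{lem:qi}
The measure $\mu$ is quasi-invariant. Moreover, there is a conull Borel set $Y\subseteq X_0$ such that
\begin{equation}\label{eq:iso}
\|P_{r(\gamma)}(\gamma h)\|=D(\gamma)^{-1/p}\,\|P_{s(\gamma)}h\|\quad\text{for all }h\in\mathcal H_{s(\gamma)},
\end{equation}
whenever $\gamma\in G|_Y$ and $r(\gamma)\notin\Fix$.
\end{lemma}

\begin{proof}
We have $P_x\ne0$ for $x\in X_0$, and translation by $\gamma$ is surjective. So Lemma~\ref{lem:key} forces $\kappa>0$ $\nu$-almost everywhere on $G\setminus\Giso$. Thus $\nu\ll\nu^{-1}$ on this set, and inversion gives $\nu\sim\nu^{-1}$ there. For every $x$, the restriction of $\lambda^x$ to the group $xGx$ is zero or a left Haar measure. It is therefore equivalent to its image under inversion, which is the restriction of $\lambda_x$. Hence $\nu\sim\nu^{-1}$ on $\Giso$ as well. So $\mu$ is quasi-invariant, and $\kappa=D^{-1}$ almost everywhere.

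Let $X_2\subseteq X_0$ be a conull Borel set over which $D$ is a homomorphism. Let $G'$ be the set of $\gamma\in G|_{X_2}$ that satisfy \eqref{eq:iso}. It is a subgroupoid, and it is Borel by \eqref{eq:dense}. By Lemma~\ref{lem:key}, for almost every $x\notin\Fix$, the set $G'$ contains $\lambda^x$-almost all of $xG\setminus xGx$. The latter set has positive measure, and it is invariant under left multiplication by any $\gamma\in xGx$. So for each such $\gamma$ there is $\beta$ with $\beta,\gamma\beta\in G'$, whence $\gamma\in G'$. It follows that the subgroupoid $G'\cup G|_{\Fix}$ is $\nu$-conull. Now apply Lemma~\ref{lem:conull}.
\end{proof}

\subsection{Fixed points}

Set $\Psi(a,b)=a^{1/p}b^{1/p'}$ if $\pi$ satisfies \eqref{eq:schur}, and $\Psi(a,b)=\max\{a,b\}$ otherwise. In both cases $\Psi$ is continuous and nondecreasing, and $\|\pi(f)\|\le\Psi(\|f\|_s,\|f\|_r)$.

\begin{lemma}\label{lem:fix}
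For almost every $x\in\Fix$, we have
\begin{align}
\|P_x(f*h)\|&\le\Psi\big(\lambda_x(|f|),\lambda^x(|f|)\big)\,\|P_xh\|&&(f\in C_c(xG),\ h\in\mathcal H_0),\label{eq:fix1}\\
\|P_x(\gamma h)\|&\le\Psi\big(\Delta_x(\gamma)^{-1},1\big)\,\|P_xh\|&&(\gamma\in xG,\ h\in\mathcal H_x).\label{eq:fix2}
\end{align}
\end{lemma}

\begin{proof}
Fix $h\in\mathcal H_0$ and finitely many $f_i\in\mathcal D_{W_i}$ with $W_i\in\mathcal W$. Let $f=\sum_if_i$. The functions $c_s(x)=\sum_i\lambda_x(|f_i|)$ and $c_r(x)=\sum_i\lambda^x(|f_i|)$ are continuous. For an open set $O\subseteq G^0$, put $M_O=\Psi(\sup_Oc_s,\sup_Oc_r)$. If $a\in C_c(O)$ and $0\le a\le1$, then $\|\pi(afa)\|\le M_O$. Letting $a$ increase to $\chi_O$ gives $\|\chi_O\pi(f)\chi_O\|\le M_O$.

For $a\in C_0(G^0)$, the functions $af$ and $fa$ agree on the fibers over $\Fix$. By Lemma~\ref{lem:local}(2) and density of $P\mathcal H$, the operator $\chi_{\Fix}\pi(f)$ commutes with $C_0(G^0)$. It then commutes with all bounded Borel functions on $G^0$. So for every Borel set $B\subseteq O\cap\Fix$,
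\[
\|\chi_BP(f*h)\|=\|\chi_B\pi(f)\chi_BPh\|\le M_O\|\chi_BPh\| .
\]
Hence $\|P_x(f*h)\|\le M_O\|P_xh\|$ for almost every $x\in O\cap\Fix$. Let $O$ run through a countable basis. For almost every $x\in\Fix$ we obtain
\[
\|P_x(f*h)\|\le\Psi(c_s(x),c_r(x))\,\|P_xh\|,
\]
simultaneously for the countably many choices of $h$ and $(f_i)$.

Fix such an $x$, and let $f\in C_c(xG)$. Using a partition of unity on $xG$, write $f=\sum_if_i$ with $|f|=\sum_i|f_i|$ and $f_i\in C_c(W_i\cap xG)$, where $W_i\in\mathcal W$. Approximate each $f_i$ by elements of $\mathcal D_{W_i}$ in the $L^1$-norm of the Radon measure $d\lambda_x(\gamma)+(1+m^x(|\gamma h|))\,d\lambda^x(\gamma)$. In view of Lemma~\ref{lem:local}(1) and (3), the last inequality gives \eqref{eq:fix1} in the limit.

Finally, take $f\ge0$ with $\lambda^x(f)=1$, and let its support shrink to $\gamma$. Then $\lambda_x(f)\to\Delta_x(\gamma)^{-1}$, and $f*h\to\gamma h$ uniformly on $xG$ with supports in a fixed compact set. This proves \eqref{eq:fix2} for $h\in\mathcal H_0$, and \eqref{eq:dense} extends it to $\mathcal H_x$.
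\end{proof}

\subsection{Disintegration}

Shrink $Y$ so that $D$ is a homomorphism on $G|_Y$, and so that for all $x\in Y\cap\Fix$ we have $D=\Delta_x$ on $xG$ and the conclusion of Lemma~\ref{lem:fix} holds. For $\gamma\in G|_Y$, define
\[
T_\gamma\big(P_{s(\gamma)}h\big)=D(\gamma)^{1/p}P_{r(\gamma)}(\gamma h)\qquad(h\in\mathcal H_{s(\gamma)}).
\]
By \eqref{eq:iso} and \eqref{eq:fix2}, this is well defined and extends to a bounded operator $\mathcal Z_{s(\gamma)}\to\mathcal Z_{r(\gamma)}$. It is isometric if $r(\gamma)\notin\Fix$. If $x=r(\gamma)\in\Fix$, then
\begin{equation}\label{eq:Tbound}
\|T_\gamma\|\le\Delta_x(\gamma)^{1/p}\,\Psi(\Delta_x(\gamma)^{-1},1).
\end{equation}
Translation is an action and $D$ is a homomorphism. Hence $T_{\gamma\beta}=T_\gamma T_\beta$, objects act as the identity, and each $T_\gamma$ is invertible.

Every $\sigma\in\mathcal S$ can be approximated in $\mathcal Z_x$ by vectors $P_xh$, with $h\in\mathcal H_0$ depending on $x$ in a Borel way. Together with Lemma~\ref{lem:local}(3), this shows that $T$ is Borel. Condition (A2) follows from \eqref{eq:Tbound}, \eqref{eq:fix1} and Lemma~\ref{lem:local}(3). So $(\mu,T)$ is admissible.

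For $f\in C_c(G)$, $h\in\mathcal H_0$ and almost every $x$, we have
\[
(\pi_T(f)Ph)_x=\int f(\gamma)P_x(\gamma h)\,d\lambda^x(\gamma)=P_x(f*h)=(\pi(f)Ph)_x .
\]
Since $P\mathcal H_0$ is dense, $\pi=\pi_T$. If $\pi$ satisfies \eqref{eq:schur}, then the right-hand side of \eqref{eq:Tbound} equals $1$. In that case $T_\gamma$ and its inverse $T_{\gamma^{-1}}$ are contractions, so $T$ is isometric. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Correspondence}

\begin{theorem}\label{thm:corr}
Let $G$ be a second countable locally compact groupoid with a Haar system, and let $p\in[1,\infty)$.
\begin{enumerate}
\item The map $T\mapsto\pi_T$ induces a bijection from the equivalence classes of admissible representations of $G$ on $L^p$-bundles onto the equivalence classes of nondegenerate contractive representations of $C_c(G)$ on $L^p$-spaces.
\item For a nondegenerate representation $\pi$ of $C_c(G)$ on an $L^p$-space, the following are equivalent:
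\begin{enumerate}
\item $\pi$ is equivalent to the integrated form of an isometric representation of $G$;
\item $\pi$ is completely contractive;
\item $\pi^{(2)}$ is contractive;
\item $\pi$ satisfies the Schur bound \eqref{eq:schur}.
\end{enumerate}
\item These conditions hold for every nondegenerate contractive $\pi$ if and only if the group $xGx$ is unimodular for every fixed point $x$ of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Combine Propositions~\ref{prop:int} and~\ref{prop:equiv} with Theorem~\ref{thm:main}.

(2). We saw in Subsection~\ref{sub:amp} that (a) implies (b), and (b) trivially implies (c). Assume (c). Then $\pi^{(2)}$ is a nondegenerate contractive representation of $C_c(G_2)$. Since $G_2$ has no fixed points, its admissible representations are isometric. By Theorem~\ref{thm:main} and Proposition~\ref{prop:int}, $\pi^{(2)}$ satisfies the Schur bound. Applying it to matrices with one nonzero entry gives (d). Finally, (d) implies that $\pi$ is contractive, and then (a) follows from Theorem~\ref{thm:main}.

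(3). If $\Delta_x=1$ for all $x\in\Fix$, then (A2) makes every admissible representation isometric. Conversely, suppose that $x\in\Fix$ and $\Delta_x\ne1$. Let $\mu$ be the point mass at $x$, let $\mathcal Z_x=\mathbb C$, and set $T_\gamma=\Delta_x(\gamma)^{1/p}$. This representation is admissible and is not equivalent to an isometric one. By (1), its integrated form $f\mapsto\lambda^x(f)$ fails condition (a).
\end{proof}

The representations $\Delta_x^{1/p}$ and $\Delta_x^{-1/p'}$ are both admissible, so the pointwise bound in (A2) cannot be improved.

\section{\texorpdfstring{$L^p$}{Lp}-operator algebras of locally compact groupoids}

\subsection{The full algebra}

The definition given in \cite[Section~6]{GL} makes sense for any Haar system.

\begin{definition}
For $f\in M_n(C_c(G))$, let $\|f\|$ be the supremum of $\|\pi^{(n)}(f)\|$ over all nondegenerate completely contractive representations $\pi$ of $C_c(G)$ on $L^p$-spaces. The \emph{full $L^p$-operator algebra} $F^p(G)$ is the Hausdorff completion of $C_c(G)$, endowed with the resulting matrix norms. A representation of $F^p(G)$ on an $L^p$-space is \emph{$p$-completely contractive} if all its amplifications are contractive for these norms.
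\end{definition}

\begin{corollary}\label{cor:pcc}
\begin{enumerate}
\item Every nondegenerate contractive representation of $F^p(G)$ on an $L^p$-space comes from an isometric representation of $G$, and is $p$-completely contractive.
\item The norm of $F^p(G)$ is the supremum over \emph{all} nondegenerate contractive representations of $C_c(G)$ on $L^p$-spaces if and only if the isotropy groups at the fixed points are unimodular.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:corr}(2), the norm of $F^p(G)$ satisfies the Schur bound. So does the restriction to $C_c(G)$ of any contractive representation of $F^p(G)$. By the same theorem, if this restriction is nondegenerate, then it is one of the representations that define the matrix norms. This proves (1). Part (2) follows from (1) and Theorem~\ref{thm:corr}(3).
\end{proof}

\begin{corollary}
Every nondegenerate contractive representation of $C_c(G)$ on a separable Hilbert space preserves the involution $f\mapsto\overline{\check f}$ if and only if the isotropy groups at the fixed points are unimodular.
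\end{corollary}

\begin{proof}
Integrated forms of unitary representations preserve the involution \cite{Ren80}, so Theorem~\ref{thm:corr}(3) gives sufficiency. For $x\in\Fix$, the character $f\mapsto\lambda^x(f)$ preserves the involution only if $\lambda^x=\lambda_x$.
\end{proof}

\subsection{Dropping the standing assumptions}

The conditions on norms in Theorem~\ref{thm:corr} do not mention bundles, and their equivalence holds more generally.

\begin{proposition}\label{prop:general}
Let $p\in(1,\infty)$. Let $G$ be a locally compact groupoid with a Haar system that is \emph{either} second countable \emph{or} Hausdorff. Then conditions (b), (c) and (d) of Theorem~\ref{thm:corr}(2) are equivalent for every representation $\pi$ of $C_c(G)$, possibly degenerate, on the $L^p$-space $E$ of an arbitrary measure.
\end{proposition}

\begin{proof}
Each condition implies that $\pi$ is contractive, so we assume this. Suppose first that $G$ is second countable. Following \cite{GT}, let $R$ be a weak operator cluster point of $(\pi(e_\alpha))$. It is a contractive projection onto the closed span $E_0$ of $\pi(C_c(G))E$, and $\pi(f)R=\pi(f)$. So the norms $\|\pi^{(n)}(f)\|$ can be computed on $E_0$. The range of a contractive projection on an $L^p$-space is isometric to an $L^p$-space \cite{BL}, and we identify $E_0$ with one. Because $C_c(G)$ is separable, any finite subset of $E_0$ lies in a separable closed sublattice of $E_0$ that is invariant under $\pi$. Such a sublattice is an $L^p$-space, and $\pi$ is nondegenerate on it since $\pi(e_\alpha)\to1$ strongly on $E_0$. Now apply Theorem~\ref{thm:corr}(2) to these restrictions.

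Suppose next that $G$ is Hausdorff. Finitely many elements of $C_c(G)$ are supported in an open $\sigma$-compact subgroupoid, so we may assume that $G$ is $\sigma$-compact. By a theorem of Austin and Georgescu \cite[Theorem~B]{AG}, $G$ is then an inverse limit of second countable locally compact Hausdorff groupoids $G_\alpha$ with Haar systems, along proper surjective morphisms that preserve the Haar systems. The pullbacks $C_c(G_\alpha)\to C_c(G)$ are homomorphisms, they preserve $\|\cdot\|_r$ and $\|\cdot\|_s$ on matrices of every size, and their ranges have dense union. Each of the three conditions therefore holds for $\pi$ if and only if it holds for all compositions of $\pi$ with these pullbacks. The first case applies to those compositions.
\end{proof}

\section{Examples}

\begin{example}
The isotropy groups of an \'etale groupoid are discrete, and hence unimodular. Theorem~\ref{thm:corr} thus contains the correspondence of \cite[Section~5]{GL} between representations of $G$ and of $C_c(G)$.
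\end{example}

\begin{example}
Let a second countable locally compact group $H$ act on a second countable locally compact Hausdorff space $X$. The fixed points of the transformation groupoid are the points fixed by all of $H$, and their isotropy group is $H$. So all nondegenerate contractive representations come from isometric ones if and only if $H$ is unimodular or has no fixed point in $X$. For the $ax+b$ group, this holds for the action on $\mathbb R$ and fails for the action on $\mathbb R\cup\{\infty\}$.
\end{example}

\begin{example}
The holonomy and monodromy groupoids of a foliation with leaves of positive dimension have no fixed points. Neither does a minimal groupoid with more than one object. For these groupoids, with any Haar system, every nondegenerate contractive representation of $C_c(G)$ on an $L^p$-space is the integrated form of an isometric representation.
\end{example}

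\begin{example}[Twists]
Let $\mathbb T\times G^0\to\Sigma\to G$ be a twist, that is, a locally trivial central extension by the circle. Lift the Haar system to $\Sigma$ using the normalized Haar measure of $\mathbb T$. The twisted convolution algebra is
\[
C_c(G;\Sigma)=\{f\in C_c(\Sigma)\colon f(z\gamma)=\overline zf(\gamma)\text{ for }z\in\mathbb T\}.
\]
Then Theorem~\ref{thm:corr} holds for $C_c(G;\Sigma)$, with representations of $G$ replaced by the representations $T$ of $\Sigma$ such that $T_{z\gamma}=zT_\gamma$.

To see this, put $(Qf)(\gamma)=\int_{\mathbb T}zf(z\gamma)\,dz$. This is an idempotent homomorphism of $C_c(\Sigma)$ onto $C_c(G;\Sigma)$, contractive for $\|\cdot\|_r$ and $\|\cdot\|_s$ on matrices of every size. So $\pi\mapsto\pi\circ Q$ identifies the representations of $C_c(G;\Sigma)$ with those of $C_c(\Sigma)$ that factor through $Q$, and it preserves all the norm conditions. Let $f_z(\gamma)=f(\overline z\gamma)$. A contractive representation $\pi_T$ factors through $Q$ if and only if $\pi_T(f_z)=z\pi_T(f)$ for all $f$ and $z$. By \eqref{eq:int} and nondegeneracy, this says that for each $z$ we have $T_{(z,x)}=z$ for almost every $x$. By Fubini's theorem and multiplicativity, it is the same as $T_{z\gamma}=zT_\gamma$ over a conull set.

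Finally, $\Sigma$ and $G$ have the same fixed points, and the modular functions of the groups $x\Sigma$ are lifted from those of the groups $xG$. If $\Delta_x\neq1$, the counterexample required in part (3) is $\Delta_x^{1/p}$ times the left translation representation of $x\Sigma$ on the $p$-integrable functions $\xi$ with $\xi(z\gamma)=\overline z\xi(\gamma)$.
\end{example}

\section{Concluding remarks and outlook}

As in Renault's theorem, second countability and separability are used to produce measurable bundles. Proposition~\ref{prop:general} removes them only from statements about norms. We have not treated real scalars or $p=\infty$, which \cite{BKM} covers for \'etale groupoids. On Hilbert spaces, the theory of \cite{BHM} avoids countability by working with a single unitary in place of the family $(T_\gamma)$.

\begin{problem}
Formulate and prove Theorem~\ref{thm:corr}(1) without bundles, for groupoids that are not second countable.
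\end{problem}

Left convolution on the spaces $L^p(Gx,\lambda_x)$ defines a reduced algebra $F^p_{\mathrm{red}}(G)$, whose norm satisfies the Schur bound. By Theorem~\ref{thm:corr}, its nondegenerate contractive representations on $L^p$-spaces are integrated forms of isometric representations of $G$. They are therefore $p$-completely contractive for the matrix norms of $F^p(G)$. The corresponding statement for the reduced matrix norms is announced for \'etale groupoids in the introduction of \cite{GL}, and it does not follow from our arguments.

\begin{problem}
For a locally compact groupoid $G$ with a Haar system, is every contractive representation of $F^p_{\mathrm{red}}(G)$ on an $L^p$-space $p$-completely contractive for the reduced matrix norms?
\end{problem}

\end{document}
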